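\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\psl}{{\rm PSL}(2,\RR)}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\vir}[1]{\A_{({\rm Vir},#1)}}
\newcommand{\Asu}{\A_{{\rm SU}(2)_1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Dilations, Extreme Points and the Representation Theory of
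Virasoro Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Carpi's paper on the
representation theory of Virasoro nets. The first says that the local
extensions of compact type of the $c=1$ Virasoro net are the fixed point
subnets of the ${\rm SU}(2)_1$ net. We obtain the required embedding as an
extreme point of a convex set of completely positive maps, without
$\alpha$-induction or Doplicher-Roberts reconstruction. The second says that
the sectors with lowest weight $h\geq (c-1)/24$ have infinite statistical
dimension for certain $c>1$. We deduce it from the fact that a dilated Weyl
operator has different limits at the two ends of an interval. This works for
every $c>1$, and for every $h>0$ if $c\geq 2$. It follows that no Virasoro net
with $c>1$ has a proper local extension of compact type.
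\end{abstract}

\section{Introduction}

Buchholz, Mack and Todorov \cite{BMT} proposed to classify chiral conformal
field theories as local extensions of the Virasoro nets $\vir{c}$. For $c<1$
this was achieved by Kawahigashi and Longo \cite{KL}. From $c=1$ on, one has
to deal with sectors of infinite statistical dimension. Rehren \cite{Reh}
conjectured that for $c>1$ every sector with lowest weight $h>0$ is of this
kind, and Carpi \cite{Car03} determined the ones that are when $c=1$.

Carpi's paper \cite{Car04} has two main theorems. The first
\cite[Theorem 3.5]{Car04}, found independently by Xu \cite{Xu}, identifies the
local extensions of compact type of $\vir{1}$ with the fixed point nets
$\Asu^H$, where $H$ is a closed subgroup of ${\rm SO}(3)$. Both proofs rest on
$\alpha$-induction and on the Doplicher-Roberts theory \cite{DR}; see the
recent account in \cite{CGG}, where a vertex algebra analogue is obtained from
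the theory of algebraic groups. The second theorem \cite[Theorem 5.1]{Car04}
gives infinite dimension for $h\geq (c-1)/24$, provided that $c-1$ is itself a
positive unitary central charge. Its proof first shows that the dimension is
constant in this range of $h$, using the irreducibility of Fock modules and
the multiplicativity of the index. It then applies a multiplicity bound from
\cite{ILP} to an inclusion whose irreducibility comes from a theorem of
K\"oster \cite{Kos}. We know of no other proof.

Here we prove both theorems by more elementary arguments. For the
classification (Theorem \ref{class}) we consider the unital completely
positive maps from the given extension to $\Asu$ which fix $\vir{1}$. The
Krein-Milman theorem provides an extreme one, and locality forces it to be
multiplicative. No braiding, fusion rule or cross product appears, and we do
not need to know that $\Asu$ is maximal. What we share with the earlier proofs
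is the list of finite-dimensional sectors of $\vir{1}$ \cite{Reh,Car03} and, in
the last step, the Galois correspondence for compact groups.

For the second theorem we use that a sector of finite dimension has a dilation
invariant normal state on the commutant of the algebra of the complementary
interval. In an oscillator representation with $c>1$, a single commutator
shows that there is no such state. None of the ingredients of the original
proof listed above is needed. The result (Theorem \ref{infdim}) is also
stronger: it holds for all $c>1$, and it confirms Rehren's conjecture for
$c\geq 2$. As a consequence, the maximal non-compactness of all local
extensions, proved in \cite[Theorem 5.7]{Car04} for certain $c\leq 25$, holds
for every $c>1$ (Theorem \ref{maxnoncomp}). The two main arguments have only
Section \ref{prel} in common, and Sections \ref{osc} and \ref{secinf} can be
read right after it.

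Several of our tools come from earlier work. Completely positive bimodule maps
of a local inclusion, and their extreme points, were studied by Bischoff
\cite{Bis} and by Bischoff, Del Vecchio and Giorgetti \cite{BDG1,BDG2}, who
relate them to the characters of a commutative algebra. Lemma \ref{extreme} is
a direct argument in that spirit for maps between two different extensions; cf.\
\cite{KO} for the categorical picture. Charged fields go back to \cite{DHR},
and their existence in extensions is known from \cite{LR,ILP,DG}. The invariant
state of Lemma \ref{state} appears in Longo's work \cite{Lon97}, and Xu
\cite[Sect.\ 2]{Xu} combined dilation limits with the invariance of a
conditional expectation to prove strong additivity. Oscillator representations
were brought to bear on Virasoro nets in \cite{BSM,Car03,Car04}. The device of
tensoring with a vacuum module is due to Buchholz, see
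\cite[Sect.\ 2.4]{Car04}. No result of \cite{Car04} is assumed below.

\section{Preliminaries}
\label{prel}

\subsection{Conformal nets on $S^1$ and dilations}

We write $\I$ for the set of open, nonempty, nondense intervals of $S^1$ and
$I^c$ for the interior of the complement of $I$. A {\bf conformal net} $\A$ is
an isotonous and local family of von Neumann algebras $\A(I)$, $I\in\I$, on a
separable Hilbert space $\Hh_\A$. It is covariant under a positive energy
unitary representation $U$ of $\psl$, whose invariant vectors are the multiples
of a cyclic unit vector $\Omega$. We put $\omega=(\Omega,\cdot\,\Omega)$. We use
freely the Reeh-Schlieder and Bisognano-Wichmann properties, Haag duality,
additivity, and the fact that the local algebras are type III factors
\cite{FrG,FJ,GL}.

Let $\delta^I_t$ be the one-parameter group of M\"obius transformations
preserving $I$, the {\bf dilations} of $I$. By the Howe-Moore theorem
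\cite{HM}, $U(\delta^I_t)$ tends weakly to the projection onto $\CC\Omega$ as
$t\to\pm\infty$. Since $\Omega$ is cyclic for $\A(I)'$, this gives
\begin{equation}
\label{mixing}
\lim_{t\to\pm\infty}\Ad U(\delta^I_t)(x)=\omega(x)1\quad\mbox{weakly},
\qquad x\in\A(I).
\end{equation}
In particular $\omega$ is the only dilation invariant normal state on $\A(I)$.

We denote by $\I_0$ the directed set of intervals whose closure avoids $-1$,
and by $\A_0$ the $*$-algebra $\bigcup_{I\in\I_0}\A(I)$. The upper semicircle
$\{e^{i\vartheta}:0<\vartheta<\pi\}$ is called $I_+$. Its dilations are the flow
of $\sin\vartheta\,\frac{d}{d\vartheta}$.

\subsection{Representations of conformal nets}

A {\bf representation} $\pi$ of $\A$ is a compatible family of normal unital
representations $\pi_I$ of the algebras $\A(I)$ on a separable Hilbert space.
It is {\bf covariant} if the M\"obius action on $\A$ is implemented there by a
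unitary representation $U_\pi$ of the universal cover of $\psl$. Its
{\bf statistical dimension} $d(\pi)$ is the square root of the minimal index of
the subfactor
$$\N_I:=\pi_I(\A(I))\subset\M_I:=\pi_{I^c}(\A(I^c))',$$
which does not depend on $I$. If $d(\pi)<\infty$, there is a unique normal
conditional expectation $E:\M_I\to\N_I$ of minimal index, and it satisfies the
Pimsner-Popa inequality $y\leq d(\pi)^2E(y)$ for $y\geq0$
\cite{Hiai,Lon89,PP}.

\begin{lemma}
\label{state}
If $\pi$ is covariant and $d(\pi)<\infty$, then the normal state
$\varphi=\omega\circ\pi_I^{-1}\circ E$ on $\M_I$ is invariant under
$\Ad U_\pi(\delta^I_t)$.
\end{lemma}

\begin{proof}
This automorphism preserves $\N_I$ and $\M_I$, so it commutes with $E$ by
uniqueness. On $\N_I$ it preserves $\omega\circ\pi_I^{-1}$ by covariance.
\end{proof}

For any $I\in\I$, every representation is equivalent to a representation $\rho$
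on $\Hh_\A$ which is {\bf localized} in $I$, meaning that $\rho_{I^c}$ is the
identity. Then $\rho$ maps $\A(I_1)$ into itself for $I_1\supset I$. If
$I\in\I_0$, it thus gives an endomorphism of $\A_0$, and for each $I_2\in\I_0$
there is a unitary $u\in\A_0$ such that $\Ad u\circ\rho$ is localized in $I_2$.
We shall use the following theorem of Guido and Longo \cite[Theorem 2.3]{GL}.
If $\rho$ and $\sigma$ are covariant with positive energy, of finite dimension
and localized in $I$, then an element of $\A(I)$ which intertwines $\rho_I$ and
$\sigma_I$ intertwines $\rho$ and $\sigma$.

We call a representation {\bf of compact type} if it is a direct sum of
irreducible covariant representations with positive energy and finite
dimension. We then take for $U_\pi$ the corresponding direct sum.

\begin{lemma}
\label{intertwiner}
Let $\pi_1,\pi_2$ be of compact type. Let $R$ be a bounded operator which
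intertwines the actions of $\A(I)$ and $\A(I^c)$ for some $I$, or the actions
of $\A_0$. Then $R$ intertwines $\pi_1$ with $\pi_2$ and $U_{\pi_1}$ with
$U_{\pi_2}$.
\end{lemma}

\begin{proof}
By additivity, the second hypothesis implies the first with $I=I_+$. Working
with the matrix entries of $R$, we may take $\pi_1,\pi_2$ irreducible and
localized in $I$. Then $R\in\A(I^c)'=\A(I)$, and the Guido-Longo theorem
applies. The space of intertwiners has dimension at most one and is preserved
by the action $R\mapsto U_{\pi_2}(g)RU_{\pi_1}(g)^*$. This action is trivial
because the group is perfect.
\end{proof}

\subsection{Virasoro nets and their representations}

Let $\Hh(c,h)$ be the completion of the irreducible unitary Virasoro module
$L(c,h)$ with central charge $c$ and lowest weight $h$. The positive values of
$c$ which occur form the set $D\cup[1,\infty)$, where
$D=\{1-\frac{6}{m(m+1)}:m=3,4,\dots\}$. We also allow $c=0$, with
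$\Hh(0,0)=\CC$.

Consider a unitary positive energy Virasoro module with a given central charge,
in which $L_0$ is diagonalizable with finite multiplicities. For a real smooth
function $f=\sum_nf_ne^{in\vartheta}$, the operator $T(f)=\sum_nf_nL_n$ is
essentially self-adjoint on the module. Both $T(f)$ and $e^{itT(f)}$ act
continuously on the Fr\'echet space $\D=C^\infty(L_0)$, and
$t\mapsto e^{itT(f)}\xi$ is differentiable in $\D$ for $\xi\in\D$. These are
standard consequences of the linear energy bounds \cite{GW,BSM,TL}. On
$\Hh(c,h)$ we write $T_{(c,h)}(f)$.

The {\bf Virasoro net} $\vir{c}$ acts on $\Hh(c,0)$. Its algebra for the
interval $I$ is generated by the unitaries $e^{iT_{(c,0)}(f)}$ with
$\supp f\subset I$. The representation $\pi^c_h$ on $\Hh(c,h)$ is determined by
$$(\pi^c_h)_I\big(e^{iT_{(c,0)}(f)}\big)=e^{iT_{(c,h)}(f)},
\qquad\supp f\subset I.$$
For $c\geq1$ it exists when $h\geq(c-1)/24$ by \cite{BSM}, and for all
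$h\geq0$ by \cite{Wei}. It is covariant under the representation which
integrates $L_{-1},L_0,L_1$. In particular the dilations of $I_+$ are
implemented by $e^{itT_{(c,h)}(\sin)}$.

The following fact, by now standard, first appeared as
\cite[Prop.\ 2.1]{Car04}. In the Appendix we derive it from general results on
the Virasoro group. It plays no role in Theorem \ref{infdim}.

\begin{proposition}
\label{irreps}
Every irreducible covariant positive energy representation of $\vir{c}$ is
equivalent to some $\pi^c_h$.
\end{proposition}

\section{Local extensions}

We use the terminology of \cite{Car04}.

\begin{definition}
A {\bf local extension} of $\A$ is a conformal net $\B$ containing $\A$ as a
M\"obius covariant subnet, such that $U(\psl)\subset\bigvee_{I\in\I}\A(I)$ on
$\Hh_\B$. It is {\bf of compact type} if the representation of $\A$ on $\Hh_\B$
is of compact type.
\end{definition}

We regard $\Hh_\A$ as the closure of $\A(I)\Omega$ in $\Hh_\B$, and we use the
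same symbol for an element of $\A(I)$ and its copy in $\B(I)$. The condition on
$U$ means that $U$ preserves every $\A$-invariant closed subspace. Hence every
subrepresentation of $\Hh_\B$ is covariant with positive energy, and $L_0$ has
integer spectrum on it.

Lemma \ref{intertwiner} therefore applies to operators between two extensions
of compact type, and shows that the intertwiners considered there map $\Omega$
into $\CC\Omega$. In particular, since $\Omega$ is separating for $\B(I)$,
\begin{equation}
\label{irred}
\A(I)'\cap\B(I)=\CC1
\end{equation}
for every extension of compact type.

\begin{lemma}
\label{fields}
Let $\B$ be a local extension of compact type of $\A$. Let $\rho$ be an
irreducible representation localized in $I\in\I_0$, and let
$S:\Hh_\A\to\Hh_\B$ intertwine $\rho$ with the representation on $\Hh_\B$. Then
there is a unique $v\in\B(I)$ whose adjoint restricts to $S$ on $\Hh_\A$, and
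$$va=\rho(a)v,\qquad a\in\A_0.$$
\end{lemma}

\begin{proof}
We may assume that $S$ is an isometry. Then $d(\rho)<\infty$, and $\rho$ is
covariant with $U_\rho=S^*US$. Let $\varphi$ be the state which Lemma
\ref{state} provides on $\rho_I(\A(I))'\supset\A(I^c)$. The map
$b\mapsto S^*bS$ sends $\B(I^c)$ into $\rho_I(\A(I))'$ and intertwines the
dilations. So $b\mapsto\varphi(S^*bS)$ is a dilation invariant normal state on
$\B(I^c)$, and it equals $\omega$ by (\ref{mixing}). The Pimsner-Popa inequality
gives
$$\|bS\Omega\|^2\leq d(\rho)^2\varphi(S^*b^*bS)=d(\rho)^2\|b\Omega\|^2,
\qquad b\in\B(I^c).$$
Thus $b\Omega\mapsto bS\Omega$ extends to an operator
$v^*\in\B(I^c)'=\B(I)$. Taking $b\in\A(I^c)$ shows that $v^*=S$ on $\Hh_\A$.
For $a\in\A_0$ we get $av^*\Omega=S\rho(a)\Omega=v^*\rho(a)\Omega$. This
relation and the uniqueness of $v$ give the claims, because $\Omega$ is
separating for $\B_0$.
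\end{proof}

Let $K_\B(\rho)\subset\B(I)$ be the vector space of these {\bf charged fields}
$v$. If $u\in\A_0$ is unitary and $\Ad u\circ\rho$ is localized in
$I_1\in\I_0$, then the field of $Su^*$ and the operator $uv$ have adjoints which
agree on $\Omega$. Hence they are equal, and
\begin{equation}
\label{transport}
uK_\B(\rho)\subset\B(I_1).
\end{equation}

For the rest of this section we put $\A=\vir{1}$, $\F=\Asu$ and
$G={\rm SO}(3)$. We quote three results.
\begin{itemize}
\item[(a)] $\F$ is a local extension of $\A=\F^G$, with $G$ acting faithfully.
The representation of $\A$ on $\Hh_\F$ is
$\bigoplus_{j\in\NN_0}(2j+1)\pi^1_{j^2}$, and $d(\pi^1_{j^2})=2j+1$ \cite{Reh}.
\item[(b)] $d(\pi^1_h)=\infty$ unless $h=j^2$ with $2j\in\ZZ$ \cite{Car03}.
\item[(c)] Let a compact group $G$ act faithfully on a factor $\M$ with separable
predual, with $(\M^G)'\cap\M=\CC1$. Then every von Neumann algebra between
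$\M^G$ and $\M$ is $\M^H$ for a closed subgroup $H\subset G$ \cite{ILP}.
\end{itemize}

Fix a local extension $\B$ of compact type of $\A$. By Proposition \ref{irreps}
and (b), its irreducible subrepresentations are among the $\pi^1_{j^2}$ with
$j\in\NN_0$. So they all occur in $\Hh_\F$.

Let $\rho$ be one of them, localized in $I\in\I_0$. By (\ref{irred}),
$\psi^*\psi'$ is a scalar for $\psi,\psi'\in K_\F(\rho)$. This makes
$K_\F(\rho)$ a nonzero finite-dimensional Hilbert space, on which $G$ acts
unitarily. For an orthonormal basis $\{\psi_i\}$, the projection
$\sum_i\psi_i\psi_i^*$ is $G$-invariant and so belongs to $\A(I)$. It commutes
with $\rho(\A(I))$, so it is a scalar by the Guido-Longo theorem. We have
recovered the familiar relation \cite{DHR}
\begin{equation}
\label{complete}
\sum_i\psi_i\psi_i^*=1.
\end{equation}

Now let $\C$ be the set of linear maps $\Phi:\B_0\to\F_0$ such that
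\begin{itemize}
\item[(i)] $\Phi$ restricts to a unital completely positive map
$\B(I)\to\F(I)$ for each $I\in\I_0$;
\item[(ii)] $\Phi(axa')=a\Phi(x)a'$ for $a,a'\in\A_0$ and $x\in\B_0$;
\item[(iii)] $\omega\circ\Phi=\omega$.
\end{itemize}
This set is convex, and compact for pointwise weak operator convergence. It is
not empty. Indeed the Bisognano-Wichmann property and Takesaki's theorem
\cite{Tak} give vacuum preserving conditional expectations $\B(I)\to\A(I)$, and
these are compatible because they are all induced by the projection onto
$\Hh_\A$. By the Krein-Milman theorem, $\C$ has an extreme point $\Phi$. By the
Schwarz inequality and (iii), the formula
$$Rx\Omega=\Phi(x)\Omega,\qquad x\in\B_0,$$
defines a contraction $R:\Hh_\B\to\Hh_\F$. It intertwines $\A_0$ by (ii).

\begin{lemma}
\label{extreme}
If $\Phi$ is an extreme point of $\C$, then $\Phi(xv^*)=\Phi(x)\Phi(v^*)$ for
all $x\in\B_0$ and all charged fields $v\in K_\B(\rho)$.
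\end{lemma}

\begin{proof}
We may assume that $\|v\|\leq1$. Take an isometry $\psi\in K_\F(\rho)$ and put
$$\Psi(x)=\Phi(xv^*)\psi,\qquad \Psi^\dagger(x)=\Psi(x^*)^*=\psi^*\Phi(vx).$$
Since $av^*=v^*\rho(a)$ and $\rho(a)\psi=\psi a$, the map $\Psi$ satisfies (ii).
It does not change if $(v,\psi)$ is replaced by $(uv,u\psi)$, with $u\in\A_0$
unitary. By (\ref{transport}), we are therefore free to localize $v$ and $\psi$
in any interval of $\I_0$. Localizing them in $I$ shows that
$\Psi(\B(I))\subset\F(I)$.

The operator $v^*R^*\psi:\Hh_\F\to\Hh_\B$ intertwines $\A_0$, so it maps
$\Omega$ to $\kappa\Omega$ for some $\kappa\in\CC$. Hence
$$\omega(\Psi(x))=(Rvx^*\Omega,\psi\Omega)=(x^*\Omega,v^*R^*\psi\Omega)
=\kappa\,\omega(x).$$
As $\Psi(1)$ commutes with $\A_0$, it follows from (\ref{irred}) that
$\Psi(1)=\kappa1$.

Next let $x\in\B(I)$ be positive, and localize $v$ and $\psi$ in an interval
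disjoint from $I$. By locality, $v$ commutes with $x$ and $\psi$ commutes with
$\Phi(x)$. Thus $vxv^*\leq x$ and
$\psi^*\Phi(vxv^*)\psi\leq\psi^*\Phi(x)\psi=\Phi(x)$. For $|\zeta|=1$ we obtain
$$0\leq\begin{pmatrix}1&\bar\zeta\psi^*\end{pmatrix}
\begin{pmatrix}\Phi(x)&\Phi(xv^*)\\ \Phi(vx)&\Phi(vxv^*)\end{pmatrix}
\begin{pmatrix}1\\ \zeta\psi\end{pmatrix}
\leq2\Phi(x)+\zeta\Psi(x)+\bar\zeta\Psi^\dagger(x).$$
The same computation holds for positive matrices $x$ over $\B(I)$. So, with
$\Lambda=\frac12(\zeta\Psi+\bar\zeta\Psi^\dagger)$, both maps $\Phi\pm\Lambda$
are completely positive.

Put $r={\rm Re}(\zeta\kappa)$. Then $\Lambda(1)=r1$,
$\omega\circ\Lambda=r\omega$ and $|r|\leq1$. Hence the two maps
$$\Phi\pm\tfrac12(\Lambda-r\Phi)
=\tfrac12(\Phi\pm\Lambda)+\tfrac12(1\mp r)\Phi$$
belong to $\C$, and extremality gives $\Lambda=r\Phi$. Taking $\zeta=1$ and
$\zeta=i$ we find $\Psi=\kappa\Phi=\Phi(\cdot)\Psi(1)$, that is,
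$$\Phi(xv^*)\psi=\Phi(x)\Phi(v^*)\psi.$$
Now put $\psi=\psi_i$, multiply on the right by $\psi_i^*$, and sum over $i$
using (\ref{complete}).
\end{proof}

\begin{theorem}
\label{class}
The local extensions of compact type of $\vir{1}$ are, up to isomorphism,
exactly the nets $\Asu^H$ with $H$ a closed subgroup of ${\rm SO}(3)$.
\end{theorem}

\begin{proof}
The vacuum space of $\F^H$ is a subrepresentation of $\Hh_\F$, so $\F^H$ is a
local extension of compact type by (a).

Conversely, let $\B$, $\Phi$ and $R$ be as above. By Lemma \ref{extreme}, for
$x\in\B_0$, $a\in\A_0$ and a charged field $v$,
$$Rx\,v^*a\Omega=\Phi(xv^*)a\Omega=\Phi(x)\Phi(v^*)a\Omega
=\Phi(x)R\,v^*a\Omega.$$
By Lemma \ref{fields} the vectors $v^*a\Omega$ span a dense subspace of every
irreducible summand of $\Hh_\B$. Hence $Rx=\Phi(x)R$. It follows that
$\Phi(xy)\Omega=Rxy\Omega=\Phi(x)\Phi(y)\Omega$, so $\Phi$ is a
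$*$-homomorphism, and $R$ is an isometry by (iii).

Fix $I\in\I_0$. Since $\Phi$ preserves the faithful normal vacuum states, it is
normal on $\B(I)$. So $\Phi(\B(I))$ is a von Neumann algebra between $\A(I)$
and $\F(I)$. By (\ref{irred}) and (c), it equals $\F(I)^H$ for a closed
subgroup $H\subset G$. Therefore $R$ is a unitary operator onto the vacuum space
of $\F^H$, which fixes $\Omega$ and carries $\B(I)$ onto $\F^H(I)$. By Lemma
\ref{intertwiner} it intertwines the representations of $\A$ and of $\psl$. As
$\psl$ is transitive on $\I$, it is an isomorphism of $\B$ onto $\F^H$ which is
the identity on $\A$.
\end{proof}

\section{Weyl operators in the oscillator representations with $c>1$}
\label{osc}

Let $J_n$, $n\in\ZZ$, be the modes of the ${\rm U}(1)$ current on its vacuum
Fock space $\Hh_{{\rm U}(1)}$, so that $[J_n,J_m]=n\delta_{n+m,0}$,
$J_n^*=J_{-n}$ and $J_0=0$. For a real smooth function $u$ put
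$J(u)=\sum_nu_nJ_n$ and $W(u)=e^{iJ(u)}$. These Weyl operators generate a
conformal net \cite{BMT,BSM}, in which
$\Ad U(g)(W(u))=W(u\circ g^{-1})$ for $g\in\psl$, and
$$\omega(W(u))=\exp\Big(-\tfrac12\sum_{n>0}n|u_n|^2\Big)\neq0.$$

Fix $c_0\in\{0\}\cup D\cup[1,\infty)$ and $\lambda,q\in\RR$. On
$\K=\Hh(c_0,0)\otimes\Hh_{{\rm U}(1)}$, let the Virasoro generators $L_n^{c_0}$
act on the first factor, and let $J_n$ and $W(u)$ act on the second. The
operators
$$L_n=L_n^{c_0}+\frac12\sum_{j\in\ZZ}:\!J_{-j}J_{j+n}\!:
+\,(q+i\lambda n)J_n+\delta_{n,0}\frac{\lambda^2+q^2}{2}$$
form a unitary positive energy representation of the Virasoro algebra
\cite[Sect.\ 3.4]{KR}. Its central charge, and the weight of the lowest weight
vector $\Omega\otimes\Omega$, are
\begin{equation}
\label{ch}
c=c_0+1+12\lambda^2,\qquad h=\frac{\lambda^2+q^2}{2}.
\end{equation}
We write $T(f)$ for the corresponding smeared field on $\K$. Primes denote
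derivatives in $\vartheta$. The next lemma is the usual anomalous transformation
law of the current, in integrated form.

\begin{lemma}
\label{weyl}
Let $f,u$ be real smooth functions and $k=qf+\lambda f'$. Let $\gamma_t$ be the
flow of $f\frac{d}{d\vartheta}$, and $u^t=u\circ\gamma_{-t}$. Then
$$e^{itT(f)}W(u)e^{-itT(f)}=e^{i\beta(t)}W(u^t),\qquad
\beta(t)=\int_0^tds\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,k'u^s .$$
\end{lemma}

\begin{proof}
We have $[L_n,J_m]=-mJ_{n+m}+n(q+i\lambda n)\delta_{n+m,0}$. After smearing,
this becomes
$$i[T(f),J(u)]=-J(fu')+\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,k'u
\qquad\mbox{on }\D=C^\infty(L_0).$$
The map $(u,\xi)\mapsto J(u)\xi$ is continuous from $C^\infty(S^1)\times\D$ to
$\D$, and $\partial_tu^t=-f\,(u^t)'$. So for $\xi\in\D$ the derivative of
$e^{-itT(f)}J(u^t)e^{itT(f)}\xi$ is $-\beta'(t)\xi$. Hence
$e^{itT(f)}J(u)e^{-itT(f)}=J(u^t)+\beta(t)$ on $\D$, which is a core for both
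sides. Exponentiating gives the claim.
\end{proof}

\begin{proposition}
\label{twolimits}
If $\lambda\neq0$, there is a Weyl operator $W$ on $\K$ such that
\begin{itemize}
\item[(a)] $W$ commutes with $e^{iT(f)}$ whenever $\supp f\subset I_+^c$;
\item[(b)] $e^{itT(\sin)}We^{-itT(\sin)}$ converges weakly, as $t\to+\infty$
and as $t\to-\infty$, to two different multiples of the identity.
\end{itemize}
\end{proposition}

\begin{proof}
Take $W=W(u)$ with $\supp u\subset I_+$. Then (a) holds by Lemma \ref{weyl},
since for such $f$ we have $u^t=u$ and $k'u=0$.

Now let $f=\sin$, so that $k=q\sin+\lambda\cos$ and $\gamma_t$ is the dilation
group of $I_+$. By (\ref{mixing}) for the ${\rm U}(1)$ net, $W(u^t)$ tends
weakly to the nonzero scalar $\omega(W(u))$ in both directions. It remains to
compare the phases. Each orbit in $I_+$ runs once through $(0,\pi)$ with speed
$\sin\vartheta$. So for every $\vartheta\in(0,\pi)$,
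$$\int_{-\infty}^{\infty}u^s(\vartheta)\,ds
=\int_0^\pi\frac{u(\vartheta')}{\sin\vartheta'}\,d\vartheta'=:a,$$
and likewise for $|u|$. By Fubini's theorem the limits $\beta(\pm\infty)$
exist, and
$$\beta(+\infty)-\beta(-\infty)=\frac{a}{2\pi}\big(k(\pi)-k(0)\big)
=-\frac{\lambda a}{\pi}.$$
If we choose $u$ with $\lambda a=\pi^2$, the two limits in (b) are nonzero and
opposite.
\end{proof}

\section{Sectors with infinite dimension and maximally non-compact local
extensions}
\label{secinf}

The following theorem contains \cite[Theorem 5.1]{Car04}, which is the case
$c\in(D+1)\cup[2,\infty)$, $h\geq(c-1)/24$.

\begin{theorem}
\label{infdim}
If $c>1$ and $h\geq(c-1)/24$, then $d(\pi^c_h)=\infty$. If $c\geq2$, then
$d(\pi^c_h)=\infty$ for every $h>0$.
\end{theorem}

\begin{proof}
Choose $c_0\in\{0\}\cup D\cup[1,\infty)$ with $c-1-24h\leq c_0<c-1$. In the
first case $c_0=0$ will do. In the second case such a $c_0$ exists because
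every number $\geq1$ is a limit from below of unitary central charges. Then
(\ref{ch}) has a real solution $(\lambda,q)$ with $\lambda\neq0$.

The submodule generated by $\Omega\otimes\Omega$ is a unitary lowest weight
module, hence a copy of $L(c,h)$. Let $P$ be the projection of $\K$ onto its
closure $\Hh(c,h)$. The finite energy vectors orthogonal to this submodule form
a submodule too. So $P$ commutes with each $e^{iT(f)}$, and the restriction of
this unitary to $P\K$ is $e^{iT_{(c,h)}(f)}$.

Let $W$ be as in Proposition \ref{twolimits}, and let $x=PW|_{P\K}$. By (a) of
that proposition, $x$ belongs to $\M=\pi^c_h(\vir{c}(I_+^c))'$. By (b), the
dilates $x_t=\Ad e^{itT_{(c,h)}(\sin)}(x)$ converge weakly to different scalars
$z_\pm$ as $t\to\pm\infty$. If $d(\pi^c_h)$ were finite, Lemma \ref{state} would
give a normal state $\varphi$ on $\M$ with $\varphi(x_t)=\varphi(x)$ for all
$t$. Passing to the limits we would get $z_+=\varphi(x)=z_-$, a contradiction.
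\end{proof}

\begin{remark}
The only pairs with $c>1$ and $h>0$ which this proof does not reach have
$1<c<2$ and $h<(c-1-c_0)/24$, where $c_0$ is the largest element of
$\{0\}\cup D$ smaller than $c-1$. We make no claim about Rehren's conjecture for
these pairs.
\end{remark}

Following \cite{Car04}, we call a local extension $\A\subset\B$
{\bf maximally non-compact} if $\Hh_\A$ is the only nonzero subrepresentation of
$\Hh_\B$ with finite statistical dimension.

\begin{theorem}
\label{maxnoncomp}
For every $c>1$, all local extensions of $\vir{c}$ are maximally non-compact.
In particular $\vir{c}$ has no proper local extension of compact type.
\end{theorem}

\begin{proof}
A subrepresentation of finite dimension is a finite direct sum of irreducible
ones of finite dimension. By Proposition \ref{irreps}, each summand is a
$\pi^c_h$ with $h\in\NN_0$. Theorem \ref{infdim} excludes $h\geq1$: its second
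part applies if $c\geq2$, and its first part applies if $c<2$. A summand with
$h=0$ contains a M\"obius invariant vector, so it is $\Hh_\A$ by uniqueness of
the vacuum.
\end{proof}

\appendix

\section{Appendix}

We prove Proposition \ref{irreps}. Let $\mathbf V$ be the simply connected
Virasoro group, a central extension by $\RR$ of the universal cover of
${\rm Diff}^+(S^1)$. For a closed interval $I$, let $\mathbf V(I)$ be the
restriction of this extension to the diffeomorphisms supported in $I$. We quote
two results.
\begin{itemize}
\item[(1)] As a topological group, $\mathbf V$ is the colimit of the groups
$\mathbf V(I)$ \cite{Hen}.
\item[(2)] A strongly continuous positive energy unitary representation of
$\mathbf V$ is smooth \cite[Theorem 2.18]{Zel}. If it is irreducible, it is
therefore the integrated form of a module $L(c,h)$ \cite{NS}.
\end{itemize}

Let $V_0$ be the representation of $\mathbf V$ which integrates $L(c,0)$
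\cite{GW}. It acts covariantly on $\vir{c}$, and
$V_0(\mathbf V(I))\subset\vir{c}(I_1)$ for $I\subset I_1\in\I$. Let $\pi$ be an
irreducible covariant positive energy representation of $\vir{c}$. The
homomorphisms $\pi_{I_1}\circ V_0$ on the groups $\mathbf V(I)$ are compatible,
and they are strongly continuous by normality. By (1) they extend to a strongly
continuous unitary representation $V_\pi$ of $\mathbf V$. It is irreducible,
because its range contains generators of all the algebras $\pi_I(\vir{c}(I))$.

We claim that
$$\Ad V_\pi(\gamma)\circ\pi_I=\pi_{\gamma I}\circ\Ad V_0(\gamma),
\qquad\gamma\in\mathbf V,\ I\in\I.$$
This is clear if $I$ and the support of $\gamma$ lie in arcs shorter than
$\pi/2$, since then both lie in one interval. It extends to all $I$ by
additivity, and then to all $\gamma$ because the elements with small support
generate $\mathbf V$. So on the M\"obius subgroup, $V_\pi$ differs from $U_\pi$
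by a character, which must be trivial. In particular $V_\pi$ has positive energy.

By (2), $V_\pi$ integrates some $L(c',h)$. We have $c'=c$, because the central
subgroup $\RR$ acts by the same scalars in $V_\pi$ and in $V_0$. Evaluating on
$\exp f$ with $\supp f\subset I$ gives
$\pi_I(e^{iT_{(c,0)}(f)})=e^{iT_{(c,h)}(f)}$. Thus $\pi$ is equivalent to
$\pi^c_h$. \hfill$\square$

\end{document}
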